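\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SymMat}{\mathsf{Mat}^{\mathrm{sym}}}
\newcommand{\SymX}{\mathsf{MSV}^{\mathrm{sym}}}
\newcommand{\iG}{\mathfrak{G}^{\mathsf{O}}}

\begin{document}
\title{A short proof of the transition system theorem}
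\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transition system, in the sense of Marberg and Pawlowski, is a family of pairs $(I,J)$ of polynomial ideals, linked by certain recurrences, in which $J$ is a monomial ideal contained in the initial ideal of $I$. Their main theorem says that $J$ is always the whole initial ideal. We give a short direct proof, which follows one monomial in an extremal counterexample and needs no auxiliary lemmas. We also give a short proof of their theorem on stable limits of orthogonal Grothendieck polynomials, and remove the conjecture that this theorem assumed.
\end{abstract}

\section{Introduction}

Let $R=\KK[x_1,x_2,\dots,x_N]$ be a polynomial ring over a field, equipped with a term order. A list of elements of an ideal $I\subseteq R$ gives a lower bound for the initial ideal $\init(I)$, namely the ideal $J$ generated by their initial terms. To show that the list is a Gr\"obner basis, one has to prove that this bound is attained. One strategy is to place $I$ in a family of ideals and to compare it with the larger ideals $I+\langle f\rangle$ and $(I:\langle f\rangle)$ for a suitable polynomial $f$.

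\begin{example}
Let $I$ be generated by the $2\times 2$ minors of a generic $2\times 3$ matrix $[x_{ij}]$. Their antidiagonal terms generate $J=\langle x_{12}x_{21},\ x_{13}x_{21},\ x_{13}x_{22}\rangle$. For $f=x_{11}$ we have
\begin{align*}
I+\langle f\rangle&\subseteq\langle x_{11},x_{12},x_{13}\rangle\cap\langle x_{11},\ x_{21},\ x_{13}x_{22}-x_{12}x_{23}\rangle,\\
J+\langle f\rangle&=\langle x_{11},x_{12},x_{13}\rangle\cap\langle x_{11},\ x_{21},\ x_{13}x_{22}\rangle.
\end{align*}
Under an antidiagonal term order, the two ideals on the right of the second line are the initial ideals of the two above them.
\end{example}

Inductions through families of ideals go back at least to the principal radical systems of Hochster and Eagon \cite{HE}. Marberg and Pawlowski used recurrences like the one in the example to find Gr\"obner bases for skew-symmetric matrix Schubert varieties \cite{MP2022}, and to reprove results of Knutson and Miller \cite{KM}. In \cite{MP2024} they axiomatized the method under the name of \defn{transition systems}. The main theorem there, \cite[Thm.~3.3]{MP2024}, states that $\init(I)=J$ for every pair $(I,J)$ in such a system.

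The proof in \cite{MP2024} is the only one we know of in the literature. It first determines $\init(I+\langle f\rangle)$. It then determines $\init(I\cap\langle f\rangle)$, by quoting the equivalence
\begin{equation}\label{nice-eq}
\init(A+B)=\init(A)+\init(B)\quad\Longleftrightarrow\quad\init(A\cap B)=\init(A)\cap\init(B)
\end{equation}
for ideals $A$ and $B$ that need not be homogeneous. Finally it recovers $\init(I)$ from these two ideals, using a lemma on graded ideals when $(I:\langle f\rangle)=I$ and a lemma on abelian groups otherwise \cite[Prop.~2.7 and Lems.~2.9 and 2.10]{MP2024}.

Our main purpose is to show that none of these three results is needed. It is enough to look at the least monomial $\mu\in\init(I)\setminus J$. An element of $I$ with initial term $\mu$ that is as close as possible to a multiple of $f$ must be a multiple of $f$, and dividing it by $f$ gives a contradiction. The complete argument takes three short paragraphs.

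The ingredients are familiar. We keep the Noetherian induction of \cite{MP2024}. Our cancellation of leading terms is the usual step of the division algorithm, which Cimpoea\c{s} and Stamate \cite[\S1]{CS} use in a similar way to prove \eqref{nice-eq}. The descent from $\mu$ to $\mu/\init(f)$ takes the place of the induction on degree in \cite[Lem.~2.6]{MP2022}. The saving comes from applying these steps to a single monomial instead of proving identities between ideals.

The other principal result of \cite{MP2024} is that the \defn{orthogonal Grothendieck polynomials} have symmetric stable limits \cite[Thm.~7.14]{MP2024}. It is proved there by a flat degeneration in equivariant $K$-theory, assuming a conjecture on the ideals of symmetric matrix Schubert varieties. We replace the degeneration by a Schur complement, which makes the conjecture unnecessary. This settles the convergence question in \cite[Prob.~5.3]{MP2020}. To our knowledge, convergence was previously known unconditionally only for vexillary involutions \cite{MP2020,MW}.

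Section~\ref{prelim-sect} fixes notation and Section~\ref{ts-sect} proves the main theorem. Section~\ref{stable-sect}, on stable limits, is independent of both.

\section{Preliminaries}\label{prelim-sect}

In this section and the next, $\KK$ may be any field and $R=\KK[x_1,x_2,\dots,x_N]$. We fix a \defn{term order}, that is, a total order on monomials that is preserved by multiplication and has least element $1$. Such an order is a well-order: any nonempty set of monomials has finitely many members that generate the same ideal, and the least of these is the least of all.

For $0\neq g\in R$, the \defn{initial term} $\init(g)$ is the largest monomial occurring in $g$. We put $\init(0)=0$ and regard this as smaller than every monomial. Then $\init(gh)=\init(g)\init(h)$ for all $g,h\in R$.

The initial terms of the elements of an ideal $I$ generate its \defn{initial ideal} $\init(I)$. A monomial lies in an ideal generated by monomials exactly when one of the generators divides it. Hence every monomial in $\init(I)$ is the initial term of an element of $I$, and a monomial in a sum of two monomial ideals lies in one of the summands. Finally, we write
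\[
(I:\langle f\rangle)=\{h\in R: fh\in I\}\supseteq I.
\]

\section{Transition systems}\label{ts-sect}

\subsection{Definition and main theorem}

The following is \cite[Def.~3.1]{MP2024}, where $\KK$ is taken to be algebraically closed.

\begin{definition}\label{ts-def}
A \defn{transition system} is a set $\cT$, possibly infinite, of pairs of proper ideals of $R$ with the following properties. First, for each $(I,J)\in\cT$:
\begin{itemize}
\item[(T1)] The ideal $J$ is monomial and $J\subseteq\init(I)$. Equality holds when $I$ is a maximal ideal.
\item[(T2)] No other pair in $\cT$ has first entry $I$.
\end{itemize}
Second, if $(I,J)\in\cT$, the ideal $I$ is not maximal, and $I\neq J$, then some non-constant $f\in R\setminus I$ and some nonempty finite $\Phi\subseteq\cT$ satisfy:
\begin{itemize}
\item[(T3)] Every $(P,Q)\in\Phi$ has $I+\langle f\rangle\subseteq P$, and $\bigcap_{(P,Q)\in\Phi}Q=J+\langle\init(f)\rangle$.
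\item[(T4)] Either $(I:\langle f\rangle)=I$, or the pair $\bigl((I:\langle f\rangle),\ (J:\langle\init(f)\rangle)\bigr)$ belongs to $\cT$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Thm.~3.3]{MP2024}}]\label{main-thm}
Every pair $(I,J)$ in a transition system $\cT$ has $\init(I)=J$.
\end{theorem}

\begin{proof}
Suppose not. As $R$ is Noetherian, there is a counterexample $(I,J)$ such that $\init(P)=Q$ for all $(P,Q)\in\cT$ with $P\supsetneq I$. By (T1), the ideal $I$ is neither maximal nor equal to $J$, so we have $f$ and $\Phi$ as in Definition~\ref{ts-def}. Let $\mu$ be the least monomial in $\init(I)\setminus J$. Among all differences
\[
r=g-fh\qquad\text{with $g\in I$, \ $\init(g)=\mu$, \ and $h\in R$,}
\]
choose one for which $\nu=\init(r)$ is least. Then $\nu\leq\mu$, since $h=0$ is allowed.

We claim that $r=0$. Otherwise $\nu$ is a monomial. Each $(P,Q)\in\Phi$ has $r\in P$ and $P\supsetneq I$, so $\nu\in\init(P)=Q$. By (T3), either $\init(f)$ divides $\nu$ or $\nu\in J$. In the first case we can cancel the leading term of $r$ by adding a scalar multiple of $\nu/\init(f)$ to $h$. In the second case $\nu<\mu$ and $\nu=\init(p)$ for some $p\in I$, so we can cancel it by adding a scalar multiple of $p$ to $g$, which leaves $\init(g)=\mu$. Both contradict the choice of $r$.

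Thus $g=fh$, so $h\in(I:\langle f\rangle)$ and $\mu=\init(f)\init(h)>\init(h)$. If $(I:\langle f\rangle)=I$, then $\init(h)\in J$ by the choice of $\mu$. If not, then $\init(h)\in(J:\langle\init(f)\rangle)$ by (T4) and the choice of $I$. Either way $\mu\in J$, a contradiction.
\end{proof}

\subsection{Weaker hypotheses}

\begin{remark}
The proof does not use (T2) or the finiteness of $\Phi$, and it uses only part of the other two recursive axioms. The equality in (T3) can be relaxed to
\[
\textstyle\bigcap_{(P,Q)\in\Phi}Q\subseteq J+\langle\init(f)\rangle.
\]
In (T4), when $(I:\langle f\rangle)\neq I$, it suffices to have some $(I',J')\in\cT$ with
\[
(I:\langle f\rangle)\subseteq I'\qquad\text{and}\qquad\init(f)J'\subseteq J.
\]
Indeed, then $h\in I'$ and $I'\supsetneq I$, so $\init(h)\in J'$ and again $\mu\in J$.
\end{remark}

\section{Stable limits}\label{stable-sect}

From now on $\KK$ is algebraically closed, of any characteristic.

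\subsection{\texorpdfstring{$K$}{K}-polynomials}

Let $S$ be a polynomial ring in finitely many variables over some field. Call $S$ \defn{positively graded} by $\ZZ^n$ if each variable has a degree in $\ZZ_{\geq0}^n\setminus\{0\}$. For a homogeneous ideal $I\subseteq S$, the \defn{Hilbert series} and \defn{$K$-polynomial} of $S/I$ are
\[
\textstyle\cH(S/I)=\sum_d\dim\,(S/I)_d\cdot a^d\qquad\text{and}\qquad\cK(S/I)=\cH(S/I)/\cH(S),
\]
where $a^d=a_1^{d_1}\cdots a_n^{d_n}$.

By Hilbert's syzygy theorem, $S/I$ has a finite resolution by finitely generated graded free modules \cite[Prop.~8.18]{MS}. If the $k$th module in any such resolution is $\bigoplus_l S(-d_{kl})$, then additivity of Hilbert series gives
\begin{equation}\label{res-eq}
\textstyle\cK(S/I)=\sum_{k,l}(-1)^k a^{d_{kl}}.
\end{equation}
Being also a power series in the $a_i$, this Laurent polynomial lies in $\ZZ[a_1,\dots,a_n]$.

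\begin{lemma}\label{flat-lem}
Let $S$ and $S'$ be polynomial rings over possibly different fields, positively graded by $\ZZ^p$ and $\ZZ^q$, and let $\pi:\ZZ^p\to\ZZ^q$ be linear. Suppose $\phi:S\to S'$ is a flat ring homomorphism with $\phi(S_d)\subseteq S'_{\pi(d)}$ for all $d$. If $I\subseteq S$ is a homogeneous ideal, then the substitution $a^d\mapsto a^{\pi(d)}$ turns $\cK(S/I)$ into $\cK(S'/\phi(I)S')$.
\end{lemma}

\begin{proof}
The functor $S'\otimes_S-$ is exact and sends $S(-d)$ to $S'(-\pi(d))$. Apply it to a resolution of $S/I$ and use \eqref{res-eq}.
\end{proof}

\subsection{Orthogonal Grothendieck polynomials}

Write $\SymMat_{n\times n}$ for the space of symmetric $n\times n$ matrices over $\KK$. Its coordinate ring is $R_n=\KK[u_{ij}:1\leq j\leq i\leq n]$, which we grade by $\deg u_{ij}=e_i+e_j\in\ZZ^n$. Let $M_{[i][j]}$ denote the submatrix of $M$ in the first $i$ rows and first $j$ columns. Each $w\in\SymMat_{n\times n}$ determines a \defn{symmetric matrix Schubert variety}
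\[
\SymX_w=\left\{M\in\SymMat_{n\times n}:\rank M_{[i][j]}\leq\rank w_{[i][j]}\text{ for all }1\leq i,j\leq n\right\}.
\]
This set is preserved by $M\mapsto DMD$ for invertible diagonal $D$, so its vanishing ideal $I(\SymX_w)$ is homogeneous.

\begin{definition}
The \defn{orthogonal Grothendieck polynomial} $\iG_w\in\ZZ[x_1,\dots,x_n]$ is obtained from $\cK(R_n/I(\SymX_w))$ by setting $a_i=1-x_i$.
\end{definition}

Let $1^m\times w$ be the block diagonal matrix whose blocks are the $m\times m$ identity and $w$, and abbreviate $1\times w=1^1\times w$. When $w$ is the partial permutation matrix of an involution, these definitions agree with those in \cite[\S7.2]{MP2024}.

The next lemma is the step for which \cite{MP2024} needs its conjecture. Inverting a corner entry and passing to the Schur complement is a classical device for determinantal rings; see \cite[\S2]{BV}.

\begin{lemma}\label{stab-lem}
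If $w\in\SymMat_{n\times n}$ then $\iG_{1\times w}(0,x_1,\dots,x_n)=\iG_w(x_1,\dots,x_n)$.
\end{lemma}

\begin{proof}
Number the rows and columns of $(n+1)\times(n+1)$ matrices by $0,1,\dots,n$, and reindex the variables of $R_{n+1}$ and their degrees to match. Let $U\subseteq\SymMat_{(n+1)\times(n+1)}$ be the open set where $u_{00}\neq0$. The map
\[
M=\begin{bmatrix}c&v^\top\\ v&B\end{bmatrix}\mapsto\left(c,\ v,\ B-c^{-1}vv^\top\right)
\]
is an isomorphism $U\to\KK^\times\times\KK^n\times\SymMat_{n\times n}$. Its last component pulls functions back by
\[
\phi:R_n\to R_{n+1}[u_{00}^{-1}],\qquad\phi(u_{ij})=u_{ij}-u_{i0}u_{j0}/u_{00}.
\]
Pivoting on $c$ shows that the submatrix of $M$ in rows $0,\dots,i$ and columns $0,\dots,j$ has rank $1+\rank\,(B-c^{-1}vv^\top)_{[i][j]}$. For $M=1\times w$ this rank is $1+\rank w_{[i][j]}$. So the isomorphism identifies $\SymX_{1\times w}\cap U$ with $\KK^\times\times\KK^n\times\SymX_w$.

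We compute the vanishing ideal of this set in $R_{n+1}[u_{00}^{-1}]$ in two ways. A fraction $p/u_{00}^k$ vanishes on it if and only if $u_{00}p\in I(\SymX_{1\times w})$. On the other hand, expand a function in the monomials in $u_{00}^{\pm1},u_{10},\dots,u_{n0}$, with coefficients in $\phi(R_n)$. As $\KK$ is infinite, the function vanishes on the set if and only if every coefficient lies in $\phi(I(\SymX_w))$. Hence $I(\SymX_{1\times w})$ and $\phi(I(\SymX_w))$ generate the same ideal of $R_{n+1}[u_{00}^{-1}]$.

They therefore generate the same ideal $L$ in the further localization
\[
S=\FF[u_{ij}:0\leq j\leq i\leq n,\ i>0],\qquad\text{where }\FF=\KK(u_{00}).
\]
Setting $e_0=0$ makes $S$ a polynomial ring over $\FF$ that is positively graded by $\ZZ^n$. The localization $R_{n+1}\to S$ is flat, so by Lemma~\ref{flat-lem} the polynomial $\cK(S/L)$ is $\cK(R_{n+1}/I(\SymX_{1\times w}))$ evaluated at $a_0=1$. The map $\phi:R_n\to S$ preserves degrees. It is also flat, because $S$ is a polynomial ring over $\FF$ in the elements $u_{i0}$ and $\phi(u_{ij})$ with $1\leq j\leq i\leq n$, and so is free over $R_n$. By Lemma~\ref{flat-lem} again, $\cK(S/L)=\cK(R_n/I(\SymX_w))$. Since $a_0=1$ means $x_0=0$, the result follows.
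\end{proof}

\begin{example}
If $w=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ then, in the original numbering, the two ideals in the lemma are $I(\SymX_w)=\langle u_{11}\rangle$ and $I(\SymX_{1\times w})=\langle u_{11}u_{22}-u_{21}^2\rangle$. Accordingly $\iG_w=1-(1-x_1)^2$ and $\iG_{1\times w}=1-(1-x_1)^2(1-x_2)^2$.
\end{example}

The remaining steps follow \cite[Lem.~7.13 and Thm.~7.14]{MP2024}, except that we work with the variety itself rather than an ideal of minors.

\begin{lemma}\label{sym-lem}
If $w\in\SymMat_{n\times n}$ then $\iG_{1^m\times w}$ is symmetric in $x_1,\dots,x_m$.
\end{lemma}

\begin{proof}
When $\min\{i,j\}\leq m$, the matrix $(1^m\times w)_{[i][j]}$ has full rank, so the corresponding rank condition is vacuous. The conditions with $i,j>m$ are unaffected by simultaneously permuting the first $m$ rows and columns. Such permutations therefore preserve $I(\SymX_{1^m\times w})$. It follows that the Hilbert series of $R_{m+n}/I(\SymX_{1^m\times w})$, like that of $R_{m+n}$, is symmetric in $a_1,\dots,a_m$.
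\end{proof}

\begin{theorem}\label{stable-thm}
For every $w\in\SymMat_{n\times n}$, the polynomials $\iG_{1^m\times w}$ converge coefficientwise as $m\to\infty$ to a symmetric power series in $\ZZ[[x_1,x_2,\dots]]$.
\end{theorem}

\begin{proof}
If $m\geq d$, then Lemma~\ref{sym-lem} followed by Lemma~\ref{stab-lem} gives
\begin{align*}
\iG_{1^{m+1}\times w}(x_1,\dots,x_d,0,\dots,0)&=\iG_{1^{m+1}\times w}(0,x_1,\dots,x_d,0,\dots,0)\\
&=\iG_{1^m\times w}(x_1,\dots,x_d,0,\dots,0).
\end{align*}
So the coefficient of any monomial in $x_1,\dots,x_d$ is constant for $m\geq d$, and the limit exists. It is symmetric by Lemma~\ref{sym-lem}.
\end{proof}

Theorem~\ref{stable-thm} is \cite[Thm.~7.14]{MP2024} with its hypothesis removed. Our argument does not decide whether that hypothesis, \cite[Conj.~6.5]{MP2024}, is true.

\end{document}
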